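\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\M{\mathbb{M}}
\def\g{\mathfrak{g}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\ep{\varepsilon}
\def\half{\tfrac12}
\def\tilde{\widetilde}

\title{Non-perturbative renormalization of higher-derivative Yang--Mills theory and the spectral action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct the Euclidean quantum theory of non-abelian higher-derivative gauge actions of sufficiently high order on the flat 4-torus, for every compact simple gauge group and at arbitrary coupling. After one logarithmic counterterm is added, the lattice measures converge at a polynomial rate to a probability measure on differentiable connections modulo gauge transformations. The limit charges every topological sector and is the same for all discretizations in a large class. The counterterm is exactly the one-loop counterterm.

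The result applies to the asymptotically expanded Yang--Mills spectral action once an arbitrarily small potential for the curvature is added. We show that without such a term this action is unbounded below.
\end{abstract}
\maketitle

\section{Introduction}
The spectral action of Chamseddine and Connes \cite{CC97} produces a classical field theory from a Dirac operator. A basic question is whether there is a corresponding quantum theory. For the Yang--Mills system on a flat 4-manifold, van Suijlekom \cite{Sui11,Sui12} considered the asymptotic expansion up to order $n$,
\begin{equation}\label{eq:sa}
S^\Lambda[A]=\sum_{i=4}^{n}\Lambda^{4-i}f_{4-i}\,a_i(D_A^2),
\end{equation}
as a higher-derivative gauge theory in the sense of Slavnov \cite{Sla72}. He showed that for $n\geq 8$ its perturbation series is superrenormalizable, with a single one-loop counterterm that shifts $f_0$. He also expected the resulting renormalization group equation to hold non-perturbatively. This presupposes that the functional integral exists, for large fields, on all bundles, and in spite of the Gribov ambiguity. In this paper we construct the functional integral and prove that the one-loop equation is exact, provided $n$ is large and the action is stabilized.

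\bigskip

The results are as follows. Under the assumptions of \cite{Sui12}, the action \eqref{eq:sa} turns out to be unbounded below on the 4-torus (Proposition \ref{prop:sa}). Stability is restored by passing to
$$
S[A]=S^\Lambda[A]+\lambda\int|F|^{2q},\qquad q=\lfloor n/4\rfloor+1,
$$
with any $\lambda>0$. We treat a general class of local actions of this type. On a lattice of spacing $1/N$, with $N$ a power of 2, we consider the probability measure
$$
d\mu_N\propto\exp\Big(-S[U]-\beta_N\int|F|^2\Big)\,dU,\qquad \beta_N=b\log N+\text{const}.
$$
Here $dU$ is Haar measure, with no gauge fixing and no restriction on the field, and $b$ is the one-loop coefficient. Our main result, Theorem \ref{thm:main}, is that $\mu_N$ converges as $N\to\infty$ if $n$ exceeds an absolute constant. Joint laws of holonomies converge in total variation, and correlation functions of the curvature converge too. Corollary \ref{corl:exact} shows that no other tuning of $\beta_N$ gives a new limit with finite, non-zero curvature.

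The proof uses one very long renormalization group step. We condition on the holonomies $V$ along the edges of a coarse lattice of spacing $1/L$, where $L$ is a small power of $N$. For trivial reasons the action is at most a fixed power of $N$ with overwhelming probability. Since the action contains many derivatives, this crude bound and $V$ already determine the field to very high accuracy, up to gauge (Section \ref{sect:gf}). The conditional integral is then Gaussian up to a negligible error (Section \ref{sect:1loop}), and the law of $V$ has density
$$
\text{const}\cdot\exp\Big(-\min_{U\mapsto V}S[U]-(\beta+b\log L)\int|F_V|^2+O(L^{-1/2})\Big).
$$
The right-hand side hardly depends on $N$, and in Section \ref{sect:ren} we deduce that $\mu_N$ is a Cauchy sequence.

\bigskip

We close this section with the relation to earlier work. Asorey and Mitter \cite{AM81} constructed a continuum Yang--Mills process by regularizing the kinetic term on the orbit space. Asorey and Falceto \cite{AF89} combined higher covariant derivatives with a regularized volume element, with a view to a non-perturbative definition, and the open problem of such a definition is discussed in \cite{AF96}. The perturbative $\beta$ functions of Slavnov's actions are computed in \cite{AF96,AFR21}. We know of no earlier proof of a continuum limit for a non-abelian higher-derivative action in four dimensions.

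For the ordinary Yang--Mills action in four dimensions, the classical works are those of Ba\l aban \cite{Bal85,Bal87} and of Magnen, Rivasseau and S\'en\'eor \cite{MRS93}. A computer-formalized construction has recently been announced \cite{OAI26}. We know it only from secondary reports such as \cite{Meu26}; it concerns a different action and is not used here.

Several of our tools are borrowed. Block fields and the expansion around a constrained minimizer are central in Ba\l aban's work. King \cite{Kin86} obtained a continuum limit by comparing effective actions at different lattice spacings. The reconstruction of a bundle from a smooth lattice field goes back to L\"uscher \cite{Lus82}.

\section{The lattice Yang--Mills system}\label{sect:system}

Let $G$ be a closed connected subgroup of a unitary group, with simple Lie algebra $\g$. Let $\M$ be the ambient matrix algebra, with the real Hilbert--Schmidt inner product. We work on $\T=\R^4/\Z^4$. The letters $N,L,K,m$ denote powers of 2, and $\T_N\subset\T$ is the lattice of spacing $\ep=1/N$.

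Indices range over $\{\pm1,\dots,\pm4\}$, with $e_{-\mu}=-e_\mu$. They are permuted by the hypercubic group $\cW$ of order 384. A lattice gauge field consists of elements $U_\mu(x)\in G$ with $U_{-\mu}(x+\ep e_\mu)=U_\mu(x)^{-1}$. Gauge transformations act by $U^g_\mu(x)=g(x)^{-1}U_\mu(x)g(x+\ep e_\mu)$. For $\M$-valued functions $\phi$ we set
\begin{gather*}
\tau_\mu\phi(x)=U_\mu(x)\phi(x+\ep e_\mu)U_\mu(x)^{-1},\qquad \nabla_\mu=\ep^{-1}(\tau_\mu-1),\\
1+\ep^2F_{\mu\nu}(x)=U_\mu(x)U_\nu(x+\ep e_\mu)U_\mu(x+\ep e_\nu)^{-1}U_\nu(x)^{-1}.
\end{gather*}
Then $\nabla_\mu^*=\nabla_{-\mu}$ and $\nabla_\mu(\phi\psi)=\nabla_\mu\phi\,\tau_\mu\psi+\phi\nabla_\mu\psi$. We write $\int=\ep^4\sum_x$, and $\|\cdot\|$ is the $L^2$-norm. In the squared norm of a tensor each signed index is summed with weight $\half$. The same notation is used for connections, with $\nabla_{-\mu}=-\nabla_\mu$.

For $L\leq N$, multiplying links along the edges of $\T_L$ defines a coarse field $\pi_LU$. For a connection $A$, parallel transport defines $\pi_LA$, up to gauge.

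Fix $k\geq2$ and put
$$
n=2k+4,\qquad s=k+1,\qquad q=\lfloor n/4\rfloor+1.
$$
Regard the components of $\nabla^jF$ as independent $\M$-valued variables of order $j+2$. A Lagrangian is {\it admissible} of order $n$ if it has the form
$$
\cL=Q(\nabla^kF)+P(F,\dots,\nabla^{k-1}F)+\lambda|F|^{2q},\qquad\lambda>0,
$$
where $Q$ is a positive definite quadratic form, $P$ is a real polynomial of order at most $n$, and both are invariant under $G$ and $\cW$. No sign or smallness condition is imposed on $P$. We write $S=\int\cL$, both for lattice fields and for connections.

For a smooth connection $A$ let $\Delta_A=d_A^*d_A$ on sections of the adjoint bundle, and let
$$
T_A=S''[A]+d_A\Delta_A^kd_A^*
$$
on 1-forms. This operator is elliptic of order $2s$. We denote by $a_4$ the constant term in the heat trace expansion. Finally, $\cB^\ell$ is the space of isomorphism classes of $C^\ell$ connections on all principal $G$-bundles over $\T$, with the quotient $C^\ell$ topology.

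\begin{thm}\label{thm:main}
There are absolute constants $n_0,\alpha>0$ with the following property. Let $\ell\geq1$, and let $\cL$ be admissible of order $n\geq n_0\ell$. Then there are $b,\gamma\in\R$ and probability measures $\mu^\beta$ $(\beta\in\R)$ on $\cB^\ell$ such that the lattice probability measures
$$
d\mu_N\propto e^{-S[U]-\beta_N\|F\|^2}dU,\qquad\beta_N=\beta+\gamma+b\log N,
$$
satisfy the following.
\begin{enumerate}
\item For $L\leq N^\alpha$, the laws of the gauge class of $\pi_L$ under $\mu_N$ and under $\mu^\beta$ differ by at most $CN^{-\alpha}$ in total variation.
\item We have $\mu_N(\max_{j<\ell}\|\nabla^jF\|_{L^\infty}>t)\leq Ce^{-ct^5}$ uniformly in $N$. The expectation of any gauge invariant polynomial in holonomies along lattice paths and in the $\nabla^jF(x)$, with $j<\ell$ and $x$ dyadic, converges to its expectation under $\mu^\beta$.
\item Every non-empty open subset of $\cB^\ell$ has positive $\mu^\beta$-measure.
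\item The measures $\mu^\beta$ depend on $\cL$ only through the continuum functional $S[A]$, and $b$ is given by
\begin{equation}\label{eq:b}
b\,\|F_A\|^2=s\big(a_4(T_A)-a_4(T_0)\big)-(k+2)\,a_4(\Delta_A).
\end{equation}
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sect:ren}. Throughout, constants $C,c>0$ and implied constants may depend on $G$, $\cL$ and $\beta$. In contrast, {\it the symbol $O(1)$ in an exponent denotes an absolute constant}, which is in particular independent of $k$.

\subsection{The spectral action}
Let $G$ be a special unitary group, and let $D_A$ be the Dirac operator in the adjoint representation. In \cite{Sui12} one has $n\geq8$, the even-order coefficients $f_0,f_{-2},\dots,f_{4-n}$ are non-zero, and $(-1)^kf_{-2k}>0$. Both parts of the next result then apply.

\begin{prop}\label{prop:sa}
\begin{enumerate}
\item If $(-1)^kf_{-2k}>0$, then for every $\lambda>0$ the functional $S^\Lambda+\lambda\int|F|^{2q}$ is the continuum action of an admissible Lagrangian.
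\item If $f_{4-4j}\neq0$ for some $2\leq j\leq n/4$, then $S^\Lambda$ is unbounded below on the set of smooth connections on $G$-bundles over $\T$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Each $a_i(D_A^2)$ is the integral of a gauge and $O(4)$ invariant polynomial of order $i$ in the $\nabla^jF$, and it vanishes for odd $i$ \cite{Gil84}. There are no linear terms. By partial integration and the Bianchi identity, the quadratic terms of order $n$ equal $\kappa|\nabla^kF|^2$ modulo terms of higher degree. By \cite[Section 2.1]{Sui12}, $\kappa$ is a positive multiple of $(-1)^kf_{-2k}$. All other monomials contain at most $2k-2$ derivatives, so after partial integration no factor carries more than $k-1$. Extend the resulting polynomial $P$ to $\M$ by orthogonal projection onto $\g$, and average it over $\cW$.

(2) Let $X=\diag(1,-1,0,\dots,0)$ and $x,y\in2\pi\Z$. There is a connection with constant curvature $F_{12}=ixX$, $F_{34}=iyX$. Summing over Landau levels gives
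$$
\tr e^{-tD_A^2}=\frac{4}{(4\pi t)^2}\sum_w(twx\coth twx)(twy\coth twy),
$$
where $w$ runs over the eigenvalues of $\ad X$. Hence $a_{4j+2}=0$, and $a_{4j}$ is a positive multiple of the part $h_j(x,y)$ of degree $2j$ of $xy\coth x\coth y$. Write $x\coth x=\sum b_jx^{2j}$; all $b_j$ are non-zero. Since $\coth^2=1-\coth'$, for $j\geq2$ we have
$$
h_j(x,0)=b_jx^{2j},\qquad h_j(x,x)=-(2j-1)b_jx^{2j}.
$$
Take the largest $j$ with $f_{4-4j}\neq0$. Then $S^\Lambda\to-\infty$ along one of these two rays.
\end{proof}

Since $a_4(D_A^2)$ is a multiple of $\|F\|^2$, the counterterm in Theorem \ref{thm:main} is in this case a shift of $f_0$.

\subsection{Regular fields}
Let $M\geq1$. A lattice field is {\it $(M,r)$-regular} if on every cube of side $1/M$ in $\R^4$ it has a gauge in which $a=(U-1)/\ep$ satisfies
$$
|\partial^ja|\leq M^{j+1},\qquad j\leq r.
$$
Here $\partial$ is the ordinary difference quotient. For a connection we impose the same condition on its potential.

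\begin{lma}\label{lma:reg}
Let $r\geq4$, and let $\ep M$ be sufficiently small. The following hold with constants depending on $r$.
\begin{enumerate}
\item If $|\nabla^jF|\leq M^{j+2}$ for $j\leq r$, then the field is $(CM,r)$-regular. An $(M,r)$-regular field has $|\nabla^jF|\leq CM^{j+2}$ for $j<r$.
\item If a connection $A$ is $(M,r)$-regular, then $\pi_NA$ is $(CM,r)$-regular, and on $\T_N$
$$
|\nabla^jF_{\pi_NA}-\nabla^jF_A|\leq C\ep M^{j+3},\qquad j\leq r-2.
$$
\item Every $(M,r)$-regular lattice field equals $\pi_NA$ for a $(CM,r-4)$-regular connection $A$ on some bundle over $\T$.
\end{enumerate}
\end{lma}
\begin{proof}
We rescale so that $M=1$.

(1) The {\it axial path} from $x$ to $y$ changes the coordinates $4,3,2,1$ in this order. The {\it axial gauge} at $x$ makes the transport along these paths trivial. In this gauge $a_\nu=0$ on $\{y_i=x_i,\ i<\nu\}$, and for $0<\mu<\nu$
\begin{equation}\label{eq:axial}
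\partial_\mu a_\nu=F_{\mu\nu}(1+\ep a_\nu)\quad\text{on }\{y_i=x_i,\ i<\mu\}.
\end{equation}
Thus the $C^j$-norm of $F$ bounds that of $a$. Since $\partial^jF-\nabla^jF$ involves only differences of order less than $j$, the first claim follows by induction. The second is immediate.

(2) In a regular gauge, let $U_\mu(x)$ be the transport along $[x,x+\ep e_\mu]$, for real $x$. Then $(U_\mu-1)/\ep$ is bounded in $C^r$ and equals $A_\mu+O(\ep)$ in $C^{r-1}$. Now apply Taylor's formula.

(3) We fill in one direction at a time. At an intermediate stage the data are potentials $A_\mu$ in the continuous directions and links $U_\nu$ in the discrete ones. Regularity then refers to mixed derivatives and differences.

Let $I$ be an interpolation operator in the next variable $t$ which has a smooth kernel of range $C\ep$ and reproduces polynomials of degree $r$. It is obtained by gluing Lagrange interpolants with a partition of unity. For $j\leq r$, the $j$-th derivative of $If$ is bounded by the nearby $j$-th differences of $f$. Let $\Pr$ be the nearest point projection from a neighbourhood of $G$ in $\M$ onto $G$. It commutes with left and right multiplication by $G$. (Interpolation followed by projection is standard for manifold-valued data; see \cite{Gro09}.)

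On each cube pass to a gauge with $U_t=1$. This costs one derivative. On a slightly smaller cube put $A_t=0$, and replace $A_\mu$ by $IA_\mu$ and $U_\nu$ by $\Pr(IU_\nu)$. The new data extend the old ones and obey the same bounds up to a constant. Two gauges with $U_t=1$ differ by a transformation that is independent of $t$, and our formulas commute with such transformations. These transformations therefore serve as transition functions for the new data. After four steps we obtain $A$.
\end{proof}

Define the energy $\cE(U)=1+\|\nabla^kF\|^2+\int|F|^{2q}$. Note that $\|F\|^2\leq\cE^{1/2}$.

\begin{lma}\label{lma:coercive}
For all lattice fields we have $c\,\cE-C\leq S\leq C\cE$, and
$$
\|\nabla^jF\|_{L^\infty}\leq C\cE^{(j+5)/n},\qquad j\leq k-3.
$$
\end{lma}
\begin{proof}
We follow Hamilton's interpolation argument \cite[Section 12]{Ham82}. Let $p_j=n/(j+2)$ and $x_j=\|\nabla^jF\|_{L^{p_j}}$. Let $\psi=\nabla_\mu\phi$ be a component of $\nabla^jF$, with $0<j<k$. Then
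$$
\int|\psi|^{p_j}=\int\big\langle\phi,\nabla_{-\mu}(|\psi|^{p_j-2}\psi)\big\rangle\leq C\int|\phi|\,(|\psi|+|\tau_{-\mu}\psi|)^{p_j-2}\,|\nabla_{-\mu}\psi|.
$$
H\"older's inequality gives $x_j^2\leq Cx_{j-1}x_{j+1}$, and hence $x_j\leq Cx_0^{1-j/k}x_k^{j/k}$. Here $p_k=2$ and $p_0=k+2<2q$. By Young's inequality, $x_j^{p_j}\leq\eta\cE+C_\eta$ for $j<k$ and every $\eta>0$. The bounds on $S$ follow, because $|P|\leq C+C\sum_{j<k}|\nabla^jF|^{p_j}$.

Since $|\partial_\mu|\phi||\leq|\nabla_\mu\phi|$, the scalar embeddings $W^{1,2}\subset L^4$, $W^{1,4}\subset L^8$ and $W^{1,8}\subset L^\infty$ give $\|\phi\|_{L^\infty}\leq C\sum_{i\leq3}\|\nabla^i\phi\|$. Now use $\|\nabla^iF\|\leq x_i\leq C\cE^{(i+2)/n}$.
\end{proof}

\section{Gauge fixing relative to a coarse lattice}\label{sect:gf}

From now on we assume that
\begin{equation}\label{eq:scales}
L^p\leq N\leq L^{2p}.
\end{equation}
The parameters are chosen in the following order. The integer $p\geq20$ is an absolute constant, fixed after Proposition \ref{prop:classical}; no exponent $O(1)$ depends on it. Next, $k$ is so large that
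$$
N^{O(1)}L^{-k}\leq N^{-10},\qquad N^{O(1)/k}\leq L^{1/25}
$$
for each of the finitely many exponents that occur below. Finally, $L$ is large in terms of $G$, $\cL$ and $\beta$.

\subsection{The background field}
For a field $V$ on $\T_L$, the set $\{U:\pi_LU=V\}$ is called the {\it fibre} over $V$. Let $e_N(V)$ and $E_N(V)$ be the minima of $\cE$ and of $S$ on this fibre. Suppose that
\begin{equation}\label{eq:Y}
e_N(V)\leq Y,\qquad L\leq Y\leq N^5.
\end{equation}
By Lemmas \ref{lma:reg} and \ref{lma:coercive}, the fibre contains a $(CY^{3/n},k-3)$-regular field. Interpolating this field and restricting to $\T_L$ shows that
\begin{equation}\label{eq:Vreg}
V\text{ is }(CY^{3/n},k-7)\text{-regular}.
\end{equation}
Each further difference on $\T_L$ costs at most a factor $2L$. So $V$ is also $(CY^{O(1)/k},k+34)$-regular. We interpolate $V$ and restrict to $\T_N$. This gives a {\it background field} $B$ such that
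\begin{equation}\label{eq:B}
\pi_LB=V,\qquad B\text{ is }(CY^{O(1)/k},k+30)\text{-regular}.
\end{equation}
In particular $\cE(B)\leq CY^{O(1)}$.

Put $r=k+25$, and call a field {\it $m$-flat} if $|\nabla^jF|\leq m^{(j+2)/20}$ for $j\leq r$. Then $B$ is $L$-flat. So is every $U$ with $\cE(U)\leq N^6$, by Lemma \ref{lma:coercive} and because each further difference on $\T_N$ costs at most $CN$. By Lemma \ref{lma:reg}, every $L$-flat field $U$ in the fibre satisfies
\begin{equation}\label{eq:F2}
\|F_U\|^2=\|F_V\|^2+O(L^{-3/4}).
\end{equation}

We now rescale lengths by $L$, and refer to the result as {\it $L$-units}. The torus has side $L$, the coarse lattice has unit spacing, and the fine spacing is $\ep=1/K$ with $K=N/L$. An $L$-flat field now has $|\nabla^jF|\leq L^{-19(j+2)/20}$. The action becomes $S=L^{2k}\tilde S$, where a monomial of order $i$ enters $\tilde S$ with the factor $L^{i-n}$.

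Covariant differences now refer to $B$. We put $\|\phi\|_j^2=\sum_{i\leq j}\|\nabla^i\phi\|^2$, and define the spaces $H^j$ for $j<0$ by duality. Let $(\chi_x)$ be a smooth partition of unity formed by the integer translates of one bump function. The uniformly local norms are $\|\phi\|_{j,\mathrm{ul}}=\sup_x\|\chi_x\phi\|_j$. Fields on the coarse lattice carry the $\ell^2$-norm, written $|\cdot|$.

A $\g$-valued 1-form satisfies $a_{-\mu}=-\tau_{-\mu}a_\mu$. We write $(d\xi)_\mu=\nabla_\mu\xi$, $(da)_{\mu\nu}=\nabla_\mu a_\nu-\nabla_\nu a_\mu$ and $\Delta=d^*d$ on functions. For $B_a=e^{\ep a}B$ one computes
\begin{align*}
\nabla_\mu^{B_a}&=\nabla_\mu+\ep^{-1}(e^{\ep\ad a_\mu}-1)\tau_\mu,\\
1+\ep^2F^{B_a}_{\mu\nu}&=e^{\ep a_\mu}e^{\ep\tau_\mu a_\nu}(1+\ep^2F_{\mu\nu})e^{-\ep\tau_\nu a_\mu}e^{-\ep a_\nu},
\end{align*}
and $(B_a)^g=B_{a^g}$ with $e^{\ep a^g_\mu}=g^{-1}e^{\ep a_\mu}\tau_\mu g$. No negative powers of $\ep$ remain when the exponentials are expanded. Moreover, the $\tau_\mu$ are bounded on $H^j$, and $H^j$ is an algebra for $j\geq3$. Let $\cG_0$ be the group of gauge transformations that equal 1 on the coarse lattice; it preserves the fibre. We obtain the following facts, uniformly in $K$ and $L$.
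\begin{enumerate}
\item[(i)] The tensor $\nabla^jF$ of $B_a$ is a smooth function of finitely many $\tau$-shifts of $\nabla^ia$ $(i\leq j+1)$ and $\nabla^iF_B$ $(i\leq j)$. It equals $\nabla^jF_B+\nabla^jda$, plus terms that are at least quadratic in $(a,F_B)$ and vanish for $a=0$.
\item[(ii)] For $j\geq3$, the map $(a,\xi)\mapsto a^{\exp\xi}$ is analytic near zero from $H^j\times H^{j+1}$ to $H^j$. Its linear part is $a+d\xi$.
\item[(iii)] We have $\pi_LB_a=e^{c(a)}V$, where $c$ is analytic near zero from $H^3$ to $\ell^2$. We call its linear part $C_1$. Then $|c(a)-C_1a|\leq C\|a\|_{L^\infty}\|a\|_3$ whenever $\|a\|_{L^\infty}$ is small.
\item[(iv)] If $g\in\cG_0$, $j\geq3$ and $\|a\|_j,\|a^g\|_j\leq\delta\leq1$, then $\|g-1\|_{j+1}\leq C\delta$.
\end{enumerate}
For (iv), use $\nabla g=\ep^{-1}(e^{-\ep a}ge^{\ep a^g}-g)$. Summing from the nearest coarse site bounds $g-1$, and the differences of $g$ are then bounded inductively. Statements (ii) and (iv) also hold for local and uniformly local norms.

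\subsection{The gauge fixing term}
Since $\cG_0$ fixes the coarse sites, the condition $d^*a=0$ has to be relaxed by one $\g$-valued parameter per site. Let $\varphi=\varphi_0*\varphi_0$, where $\varphi_0\geq0$ is a non-zero smooth radial function supported in the ball of radius $1/20$. For $v$ on the coarse lattice define
$$
Jv(y)=\sum_x\varphi(y-x)\,v_x(y).
$$
Here $v_x(y)$ is the parallel transport of $v(x)$ along the axial path, averaged over the 24 orderings of the axes. Our gauge condition is that $d^*a=Jv$ for some $v$.

Let $H$ be the Hessian at $a=0$ of $\tilde S[B_a]$, with the term $\lambda|F|^{2q}$ omitted. It is a polynomial in $t=1/L$. The monomials of $P$ of order $n$ are at least cubic, so (i) gives
\begin{equation}\label{eq:H}
\langle h,Hh\rangle=2\int Q(\nabla^kdh)+O(L^{-1})\|h\|_s^2,
\end{equation}
with no error term if $B=1$ and $t=0$. Put $D=\Delta^k+1$, $T=H+d\Delta^kd^*$ and
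$$
\cQ[h,v]=\langle h,Hh\rangle+\langle d^*h-Jv,D(d^*h-Jv)\rangle.
$$
Let $C_0$ denote restriction of functions to the coarse lattice. The gauge and ghost operators, bordered by their constraints, are
$$
X_0=\begin{pmatrix}H+dDd^*&-dDJ&C_1^*\\-J^*Dd^*&J^*DJ&0\\C_1&0&0\end{pmatrix},\qquad
\tilde X_0=\begin{pmatrix}D\Delta&-DJ\\C_0&0\end{pmatrix}.
$$
We join them by straight lines $X_\theta,\tilde X_\theta$ $(0\leq\theta\leq1)$ to
$$
X_1=\diag(T+1,1,-1),\qquad\tilde X_1=\diag(\Delta^s+1,1).
$$
In the terminology of the Appendix these operators are local, and the differences $X_1-X_0$ and $\tilde X_1-\tilde X_0$ are smoothing.

\begin{lma}\label{lma:inv}
For $0\leq j\leq10$, the operators $X_\theta$ and $\tilde X_\theta$ are isomorphisms $H^{s+j}\oplus\ell^2\to H^{-s+j}\oplus\ell^2$. Their inverses are bounded uniformly in $\theta$, $K$, $L$ and $B$, also for the uniformly local norms. Moreover $\langle f,Df\rangle\geq c\|f\|_k^2$, and
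\begin{equation}\label{eq:poincare}
\cQ[h,v]+|C_1h|^2\geq c\,(\|h\|_s^2+|v|^2).
\end{equation}
\end{lma}
\begin{proof}
By Lemma \ref{lma:A1} it suffices to treat $B=1$ and $t=0$. The argument includes the continuum $K=\infty$. The claims for $D$, $X_1$ and $\tilde X_1$ are clear from their symbols. Since the differences are smoothing, the remaining claims for $j>0$ follow from the case $j=0$ by bootstrapping.

Write fine momenta as $\mathbf p+2\pi l$, with $\mathbf p\in[-\pi,\pi)^4$. All our operators preserve $\mathbf p$. For fixed $\mathbf p$, the equation $\tilde X_\theta(\xi,v)=(f,w)$ reads
$$
\varpi_l\xi_l-(1-\theta)J_lv=f_l,\qquad(1-\theta)\sum_l\xi_l+\theta v=w.
$$
Here $\varpi_l\geq\theta$ is the symbol of $\Delta^s+(1-\theta)\Delta+\theta$, which is comparable to $|l|^{2s}$ for $l\neq0$. The symbol $J_l$ of $DJ$ decays rapidly. By Poisson summation and the choice of $\varphi$, we have $J_l\geq0$ and $J_0\geq c$. Eliminating the $\xi_l$ with $l\neq0$ leaves a system for $(\xi_0,v)$ with bounded coefficients. Its determinant is
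$$
(1-\theta)^2J_0+\varpi_0\Big(\theta+(1-\theta)^2\sum_{l\neq0}J_l/\varpi_l\Big)\geq(1-\theta)^2J_0+\theta^2\geq c.
$$
This proves the claim for $\tilde X_\theta$.

Next write $h=d\xi+h'$. We choose the modes $\xi_l$ with $l\neq0$ so that $d^*h'_l=0$, and then choose $\xi_0$ so that $C_0\xi=0$. Then $\|\nabla^kdh\|$ controls the $H^s$-norm of the modes $l\neq0$ of $h'$. We also have $C_1h'=C_1h$. On the mode $l=0$ the operator $C_1$ is diagonal, with entries of modulus at least $2/\pi$. Hence $C_1$ has a bounded right inverse, and
$$
\|h'\|_s\leq C(\|\nabla^kdh\|+|C_1h|).
$$
Furthermore $\tilde X_0(\xi,v)=(D(d^*h-Jv-d^*h'),0)$. The case $j=1$ for $\tilde X_0$ bounds $\|\xi\|_{s+1}+|v|$, and \eqref{eq:poincare} follows.

Finally, suppose $X_\theta(y,u)=(f,w)$ with $y=(h,v)$. Let $\rho$ be the norm of $(f,w)$, and $\sigma$ the norm of $(y,u)$. The upper left block of $X_\theta$ is a non-negative form $\cQ_\theta$. Pairing with $(y,-u)$ gives $\cQ_\theta[y]+\theta|u|^2\leq\rho\sigma$. By \eqref{eq:poincare}, the form $\cQ_\theta[y]+(1-\theta)^2|C_1h|^2$ is uniformly coercive. Since $(1-\theta)C_1h=w+\theta u$, we get $\|h\|_s^2+|v|^2\leq C(\rho\sigma+\rho^2)$. The right inverse of $C_1$ and the first equation give $(1-\theta)|u|\leq C(\|h\|_s+|v|+\rho)$. Together these estimates yield $\sigma^2\leq C(\rho\sigma+\rho^2)$, so that $\sigma\leq C\rho$. As $X_\theta$ is symmetric, it is an isomorphism.
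\end{proof}

In particular, $X_0^{-1}$ provides a bounded right inverse $R_1:\ell^2\to H^{s+10}$ of $C_1$. We can now show that a fibre contains essentially one gauge orbit of moderate energy.

\begin{prop}\label{prop:rigid}
Every $U$ in the fibre with $\cE(U)\leq N^6$ is $\cG_0$-equivalent to a field $B_a$ with
$$
d^*a\in\operatorname{Ran}J,\qquad\|a\|_s\leq N^{O(1)}L^{-k}.
$$
\end{prop}
\begin{proof}
For a coarse site $x$, let $U_{xy}$ and $B_{xy}$ be the transports along the axial path from $x$ to $y$. Put $g_x(y)=U_{xy}^{-1}B_{xy}$. Axial paths between coarse sites consist of coarse edges, so $g_x=1$ on the coarse lattice. Both $U$ and $B$ are $L$-flat. By \eqref{eq:axial}, on a ball of fixed radius around $x$ we have $U^{g_x}=B_{a_x}$, where $a_x$ and its first $r$ differences are $O(1/L)$. By (iv), $g_x^{-1}g_{x'}=1+O(1/L)$ in $H^{s+4}$ on the overlaps.

Hence $g=\Pr(\sum_x\chi_xg_x)$ is well defined and lies in $\cG_0$. Near $x$ it equals $g_x\Pr(\sum_{x'}\chi_{x'}g_x^{-1}g_{x'})$. It follows that $U^g=B_{a'}$ with $\|a'\|_{s+3,\mathrm{ul}}\leq C/L$.

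The equations $d^*(a')^{\exp\xi}=Jv$ and $C_0\xi=0$ are a small perturbation of a linear system with operator $\tilde X_0$. By (ii) and Lemma \ref{lma:inv}, the contraction principle gives a solution with $\|\xi\|_{s+4,\mathrm{ul}}\leq C/L$. Put $a=(a')^{\exp\xi}$. Then $a$ and its first $s$ differences are $O(1/L)$ pointwise.

Since $c(a)=0$, (iii) gives $|C_1a|\leq CL^{-1}\|a\|_s$. By (i),
$$
\|\nabla^kda\|\leq L^{-k}\big(\cE(U)^{1/2}+\cE(B)^{1/2}\big)+CL^{-1}\|a\|_s,
$$
where the factor $L^{-k}$ comes from the change of units. Insert these bounds and \eqref{eq:H} into \eqref{eq:poincare}, and absorb the small terms.
\end{proof}

\section{One-loop effective action}\label{sect:1loop}

\subsection{Integration over a fibre}
Let $\rho_N(V)$ be the integral of $e^{-S}$ over the fibre, with respect to the conditional Haar measure. Define the one-loop effective action by
$$
\Gamma[B]=\half\log|\det X_0|-\log|\det\tilde X_0|+\half\log\det D.
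$$

\begin{prop}\label{prop:laplace}
There is a constant $Z$, independent of $V$, such that under \eqref{eq:Y}
$$
\rho_N(V)=Z\exp\big(-E_N(V)-\Gamma[B]+O(1/N)\big).
$$
Moreover, the fibre contains a $(CY^{O(1)/k},k+8)$-regular field $U_*$ with $S[U_*]\leq E_N(V)+O(1/N)$.
\end{prop}
\begin{proof}
{\it Step 1: preliminary bounds.} Let $\omega$ be the derivative of $\tilde S[B_a]$ at $a=0$. In the original units, the first variation of $S$ is a sum of terms with at most $s$ differences on $a$. By \eqref{eq:B}, their coefficients and the first ten differences of these coefficients are at most $CY^{O(1)}$. Summing by parts ten times and passing to $L$-units gives
\begin{equation}\label{eq:omega}
\|\omega\|_{-s+10}\leq CY^{O(1)}L^{-k}.
\end{equation}
Choose $\delta=N^{O(1)}L^{-k}$ so that $\delta/N$ exceeds this bound, the bound of Proposition \ref{prop:rigid}, and $N^3L^{-k}$.

All our spaces have dimension $O(N^4)$, which has two consequences. First, an operator $1+O(\delta)$ has determinant $1+O(1/N)$. Likewise, Haar measure in exponential coordinates is a constant multiple of Lebesgue measure on balls of radius $C\delta$, up to a factor $1+O(1/N)$. Second, consider a Gaussian measure whose quadratic form is at least $cL^{2k}$ times the squared norm. By Chebyshev's inequality, it has mass $1-O(1/N)$ within distance $N^3L^{-k}$ of its centre.

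Varying the free links of a minimizer of $\cE$ by at most $N^{-2n}$ shows that
\begin{equation}\label{eq:lower}
\rho_N(V)\geq e^{-CN^5}.
\end{equation}
The fields with $\cE>N^6$ contribute at most $e^{-cN^6}$, which is negligible in comparison.

{\it Step 2: the Faddeev--Popov factor.} For $\|a\|_s<\delta$ put
$$
w(B_a)=\int\exp\Big(-\half L^{2k}\langle d^*a-Jv,D(d^*a-Jv)\rangle\Big)dv,
$$
and put $w=0$ on all other fields. Let $\Phi(U)=\int_{\cG_0}w(U^g)\,dg$.

If $\Phi(U)\neq0$, we may assume that $U=B_a$ with $\|a\|_s<\delta$. By (iv), only elements $g=e^\xi$ with $\|\xi\|_{s+1}\leq C\delta$ contribute. On this set consider the map
$$
(\xi,v)\mapsto f=d^*a^{\exp\xi}-Jv\in H^k,\qquad C_0\xi=0.
$$
Its derivative is within $O(\delta)$ of the isomorphism $(\xi,v)\mapsto\Delta\xi-Jv$. So it is injective, and we can use $f$ as the integration variable. This gives
$$
\Phi(U)\leq(1+O(1/N))\,\Phi_0,\qquad\Phi_0=\text{const}\cdot|\det\tilde X_0|^{-1}(\det D)^{1/2}.
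$$
If $U$ lies in the fibre and $\cE(U)\leq N^6$, we can take $a$ from Proposition \ref{prop:rigid}. Every $f$ with $\|f\|_k\leq N^3L^{-k}$ is then attained with $\|a^{\exp\xi}\|_s<\delta$. Hence $\Phi(U)=(1+O(1/N))\Phi_0$ for such $U$. By $\cG_0$-invariance and Step 1,
\begin{equation}\label{eq:FP}
\int_{\text{fibre}}w\,e^{-S}=\int_{\text{fibre}}\Phi\,e^{-S}=(1+O(1/N))\,\Phi_0\,\rho_N(V).
\end{equation}

{\it Step 3: the Gaussian integral.} On the ball $\|a\|_s<\delta$ we have $|\nabla^ja|\leq N^2\delta$ for $j\leq s$. By (i),
$$
\tilde S[B_a]=\tilde S[B]+\langle\omega,a\rangle+\half\langle a,Ha\rangle+O(N^2\delta^3).
$$
The term that was omitted from $H$ is covered by this error. Indeed, $|F|\leq1/L$ on the ball, so its second derivative is $O(L^{4q-n}L^{2-2q})=O(\delta)$.

Change variables to $h=a+R_1(c(a)-C_1a)$, so that $C_1h=c(a)$. This map has derivative $1+O(\delta)$ and moves points by $O(\delta^2)$. Its image contains the ball of radius $\delta/2$. Since $L^{2k}N^2\delta^3\leq1/N$, on the fibre we have
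\begin{equation}\label{eq:quad}
S[B_a]-\log\frac{w(B_a)}{w(B)}=\Sigma(h)+O(1/N),
\end{equation}
where
$$
\Sigma(h)=S[B]+L^{2k}\Big(\langle\omega,h\rangle+\half\min_v\cQ[h,v]\Big).
$$
The minimizer $h_*$ of $\Sigma$ on $\ker C_1$ is the first component of $-X_0^{-1}(\omega,0,0)$. By \eqref{eq:omega},
\begin{equation}\label{eq:hstar}
\|h_*\|_{s+10}\leq CY^{O(1)}L^{-k}.
\end{equation}
By \eqref{eq:poincare} and Step 1, we may extend the integration to all of $\ker C_1$. The left-hand side of \eqref{eq:FP} is therefore
$$
\text{const}\cdot e^{-\Sigma(h_*)}\,|\det X_0|^{-1/2}\,(1+O(1/N)).
$$

{\it Step 4: the minimum.} Let $a_*$ correspond to $h_*$, and put $U_*=B_{a_*}$. Since $w\leq w(B)$, equation \eqref{eq:quad} gives $S[U_*]\leq\Sigma(h_*)+O(1/N)$. Conversely, Proposition \ref{prop:rigid} puts a minimizer of $S$ in a gauge in which $w=w(B)$. So $E_N(V)\geq\Sigma(h_*)-O(1/N)$. This proves the formula for $\rho_N$ and the bound on $S[U_*]$.

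Because $R_1$ maps into $H^{s+10}$, the field $a_*$ also satisfies \eqref{eq:hstar}. In the original units this gives
$$
|\nabla^ja_*|\leq CY^{O(1)}L^{j+1-k},\qquad j\leq k+8.
$$
The right-hand side is at most 1 for $j\leq k/2$, and at most $CY^{O(1)}$ otherwise. In both cases it is at most $(CY^{O(1)/k})^{j+1}$. Together with \eqref{eq:B}, this gives the regularity of $U_*$.
\end{proof}

\begin{prop}\label{prop:classical}
Suppose $e_N(V)\leq CL^5$ and $N'\geq N/2$. Let $\cL'$ be an admissible Lagrangian of order $n$ with the same continuum action as $\cL$. Then its minimum on the fibre in $\T_{N'}$ satisfies
$$
E'_{N'}(V)\leq E_N(V)+CL^{O(1)}/N.
$$
\end{prop}
\begin{proof}
Take $Y=CL^5$. By Lemma \ref{lma:reg}, $U_*=\pi_NA$ for an $(M,k+4)$-regular connection $A$ with $M=CL^{O(1)/k}$. The field $\pi_{N'}A$ lies over $V$. By the same lemma, both $S[\pi_NA]$ and $S'[\pi_{N'}A]$ are within $CM^{n+5}/N$ of $S[A]$.
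\end{proof}

We fix $p$ so that the error in Proposition \ref{prop:classical} is $O(1/L)$.

\subsection{The determinants}

\begin{prop}\label{prop:det}
There are constants $b$ and $\gamma$, with $b$ given by \eqref{eq:b}, such that for all $L$-flat $B$
$$
\Gamma[B]=\Gamma[1]-\big(b\log(N/L)+\gamma\big)\|F_B\|^2+O(L^{-1/2}).
$$
\end{prop}
\begin{proof}
Note that $\|F_B\|^2\leq L^{1/5}$, and that this quantity does not depend on the units. Since $p\geq20$, we have $K^{-1/15}\|F_B\|^2\leq L^{-1/2}$.

First we remove the constraints, using
$$
\log|\det X_0|=\log\det(T+1)-\int_0^1\tr X_\theta^{-1}(X_1-X_0)\,d\theta
$$
and the same formula for $\tilde X_0$. By Lemma \ref{lma:A2}, each of the two integrals equals its value at $B=1$, plus a fixed multiple of $\|F_B\|^2$, plus $O(L^{-1/2})$.

It remains to study $\log\det(\Theta+1)$ for $\Theta=T,\Delta^s,\Delta^k$. Let $2\sigma$ be the order of $\Theta$. For $L\leq m\leq N$ put $\Theta_m=(L/m)^{2\sigma}\Theta$. In $m$-units this is the same local operator, with spacing $m/N$ and parameter $t=1/m$. Up to a constant independent of $B$,
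$$
\log\det(\Theta+1)=\int_0^1\tr(\theta\Theta_N+1)^{-1}\Theta_N\,d\theta-\sum_{m=L,2L,\dots,N/2}\int_1^{4^\sigma}\tr(\Theta_m+\theta)^{-1}d\theta.
$$
The field $B$ is $m$-flat for every $m\geq L$, so Lemma \ref{lma:A2} applies to each term. The errors $O(m^{-1/2})$ add up to $O(L^{-1/2})$. The first term contributes a fixed multiple of $\|F_B\|^2$. The $m$-th integral contributes $c_{N/m}\|F_B\|^2$, where $c_{K'}=c_\infty+O(K'^{-1/15})$. Thus
$$
\sum_mc_{N/m}=c_\infty\log_2K+\sum_{i\geq1}(c_{2^i}-c_\infty)+O(K^{-1/15}),
$$
which proves the expansion of $\Gamma$.

To identify $c_\infty$, apply Lemma \ref{lma:A2} in the continuum to a fixed smooth connection $A$, and let $m\to\infty$. Write $\Theta^A$ for the operator on the unit torus. By the Laplace transform of the heat expansion \cite{Gil84}, the coefficient of $m^0$ in $\tr(m^{-2\sigma}\Theta^A+\theta)^{-1}$ is $a_4(\Theta^A)/\theta$. Hence
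$$
c_\infty\|F_A\|^2=2\sigma\log2\,\big(a_4(\Theta^A)-a_4(\Theta^0)\big).
$$
We have $a_4(\Delta_A^\sigma)=a_4(\Delta_A)$, since both equal $\zeta(\Delta_A,0)+\dim\ker\Delta_A$, and $a_4(\Delta_0)=0$. The potential changes the Hessian by an operator of order 2, which does not affect $a_4(T_A)$. The weights $\half,-1,\half$ in $\Gamma$ now give \eqref{eq:b}.
\end{proof}

\begin{rem}
The term $\half\log\det D$ comes from the weight in the gauge fixing term; compare \cite[Eq.~(3.1)]{AF96}. It is absent in \cite{Sui12}, where $a_4(\Delta_A)$ accordingly has the coefficient $2s$ instead of $k+2$. The case $n=6$ lies outside our theorem, but it offers a check on \eqref{eq:b}. With the heat coefficients computed in \cite{Sui12}, the number $44=40+4$ found there becomes $40+3=43$. This is the value of Babelon and Namazie \cite{BN80}.
\end{rem}

\section{Renormalization and the continuum limit}\label{sect:ren}

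We return to the unit torus, and let $\mu_N$ be as in Theorem \ref{thm:main}.

For a smooth connection $A$, let $O_L(A)$ be the set of fields on $\T_L$ that are within $L^{-n}$ of $\pi_LA$ on every link. Its Haar measure is at least $e^{-CL^4\log L}$. Its elements are $(C_A,k+10)$-regular, so $e_N\leq C_A$ on $O_L(A)$ by Lemma \ref{lma:reg}.

\begin{thm}\label{thm:eff}
Under \eqref{eq:scales}, the law of $V=\pi_LU$ under $\mu_N$ has on $\{e_N\leq N^5\}$ the density
\begin{equation}\label{eq:eff}
\textup{const}\cdot\exp\Big(-E_N(V)-(\beta+b\log L)\|F_V\|^2+O(L^{-1/2})\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:tails}
\mu_N(e_N(V)>L^5)\leq e^{-cL^5},\qquad\mu_N(V\in O_L(A))\geq e^{-C_AL^4\log L}.
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{lma:coercive}, $S+\beta_N\|F\|^2\geq c\,\cE-C\log^2N$. Integration over $O_N(0)$ shows that the partition function is at least $e^{-CN^4\log N}$. Hence
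\begin{equation}\label{eq:apriori}
\mu_N(\cE>Y)\leq e^{-cY},\qquad Y\geq N^5.
\end{equation}
Consider a fibre with $e_N\leq N^5$. By \eqref{eq:lower}, the fields with $\cE>N^6$ remain negligible in the presence of the counterterm. On all other fields, \eqref{eq:F2} shows that the counterterm is $\beta_N\|F_V\|^2+O(L^{-1/2})$. Now \eqref{eq:eff} follows from Propositions \ref{prop:laplace} and \ref{prop:det}, with \eqref{eq:F2} applied to $B$.

The negative of the exponent in \eqref{eq:eff} lies between $c\,e_N-C\log^2L$ and $Ce_N+C\log^2L$. Integration over $O_L(0)$ bounds the constant in \eqref{eq:eff} from above by $e^{CL^4\log L}$. By \eqref{eq:apriori}, this constant is at least $e^{-C\log^2L}$. These bounds and \eqref{eq:apriori} give \eqref{eq:tails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Convergence.} Let $L=L(N)$ be the largest power of 2 with $L^p\leq N$. Let $N'$ be $N$ or $2N$, and let $\cL'$ be as in Proposition \ref{prop:classical}. By \eqref{eq:b} it has the same $b$. We define $\mu'_{N'}$ with the same $\beta$ and with the constant $\gamma'$ that belongs to $\cL'$.

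Consider the set where $\min(e_N,e_{N'})\leq L^5$. On this set, Proposition \ref{prop:classical} and Lemma \ref{lma:coercive} show that both energies are at most $CL^5$. Applying the proposition in both directions gives $|E_N-E'_{N'}|\leq C/L$. So the two densities \eqref{eq:eff} are proportional on this set, up to a factor $1+O(L^{-1/2})$. Both measures give the set mass at least $1-e^{-cL^5}$. For every event $\Omega$ determined by $\pi_L$ it follows that
\begin{equation}\label{eq:step}
|\mu'_{N'}(\Omega)-\mu_N(\Omega)|\leq CL^{-1/2}\mu_N(\Omega)+Ce^{-cL^5}.
\end{equation}

Take $\cL'=\cL$ and $N'=2N$, and iterate. Each value of $L(N)$ occurs $p$ times, so the errors are summable. For all large $L$, all $N\geq L^p$ and all $\Omega$ determined by $\pi_L$, we obtain
\begin{equation}\label{eq:iterate}
|\mu_N(\Omega)-\mu_{L^p}(\Omega)|\leq CL^{-1/2}\mu_{L^p}(\Omega)+Ce^{-cL^5}.
\end{equation}
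The laws of each $\pi_L$ therefore converge in total variation, with error $O(N^{-1/2p})$ for $L\leq N^{1/p}$. By Kolmogorov's theorem, the limits define a probability measure $\mu_\infty$ on compatible sequences $(V_L)$. It also satisfies \eqref{eq:iterate}. Taking $N'=N$ in \eqref{eq:step} shows that it depends only on $\beta$ and on the continuum action. This will give (1) and (4), once $\mu_\infty$ is realized on $\cB^\ell$.

{\it Curvature bounds.} Put $u(V)=\max_{j\leq\ell+5}\|\nabla^jF_V\|_{L^\infty}$. Let $\Omega_L$ be the event that $V_L$ satisfies \eqref{eq:Vreg} with $Y=L^5$. By \eqref{eq:tails} and \eqref{eq:iterate},
\begin{equation}\label{eq:good}
\mu_N(\Omega_L^c)\leq Ce^{-cL^5},\qquad L^p\leq N\leq\infty.
\end{equation}
We take $n_0$ so large that $n\geq60p(\ell+10)$. On $\Omega_L$ we then have $u(V_L)\leq CL^{1/2}$. On $\Omega_{2L}$ we interpolate $V_{2L}$ and apply Lemma \ref{lma:reg}(2) on both lattices. This gives
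\begin{equation}\label{eq:telescope}
|\nabla^jF_{V_{2L}}-\nabla^jF_{V_L}|\leq CL^{-1/2}\ \text{ on }\T_L\quad(j\leq\ell+5),\qquad u(V_{2L})\leq u(V_L)+CL^{-1/2}.
\end{equation}
The same estimates compare $U$ with $V_{L(N)}$ when $\cE(U)\leq N^5$. Summing over scales yields $\mu_N(u(U)>L)\leq Ce^{-cL^5}$ for $L\leq L(N)$. For $t\geq L(N)$, Lemma \ref{lma:coercive} shows that $u(U)>t$ forces $\cE\geq t^{10p}\geq N^5$, and \eqref{eq:apriori} applies. This proves the tail bound in (2).

{\it The limiting connection.} By \eqref{eq:good}, \eqref{eq:telescope} and the Borel--Cantelli lemma, $\sup_Lu(V_L)$ is finite $\mu_\infty$-almost surely. By Lemma \ref{lma:reg}, for large $L$ we then have $V_L=\pi_LA_L$, where the $A_L$ are $(M,\ell+1)$-regular with one random $M$.

For fixed $M$, such connections form a relatively compact subset of $\cB^\ell$. This follows from the Arzel\`a--Ascoli theorem for the potentials and transition functions, because uniformly close cocycles define isomorphic bundles \cite[Section 3]{Uhl82}. Any limit point $A$ has $\pi_LA=V_L$ up to gauge, for all $L$. The map $A\mapsto([\pi_LA])_L$ is continuous. It is also injective, since parallel transport along dyadic paths determines a continuous connection. Its inverse is thus Borel on the image of any $\sigma$-compact set, and it carries $\mu_\infty$ to a measure $\mu^\beta$ on $\cB^\ell$.

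For $j<\ell$ and dyadic $x$, the tensor $\nabla^jF_A(x)$ is the limit of $\nabla^jF_{V_L}(x)$. By \eqref{eq:telescope}, the observables in (2) are approximated in probability by functions of $V_L$, uniformly in $N$. So they converge in law. The tail bound then gives convergence of their expectations.

{\it Support.} Fix a smooth connection $A$. By \eqref{eq:tails}, \eqref{eq:iterate} and \eqref{eq:good}, the event
$$
\{V_L\in O_L(A)\}\cap\bigcap_{L'\geq L}\Omega_{L'}
$$
has $\mu_\infty$-measure at least $\half e^{-C_AL^4\log L}-Ce^{-cL^5}$. This is positive for large $L$. By \eqref{eq:telescope}, on this event the limiting connection lies in a compact set that does not depend on $L$. Its holonomies on any fixed lattice tend to those of $A$ as $L\to\infty$, uniformly on the event. Hence for large $L$ the event is contained in any given neighbourhood of $A$. Smooth connections are dense, so (3) follows.
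\end{proof}

\begin{corl}\label{corl:exact}
We have $d\mu^\beta\propto e^{-\beta\|F\|^2}d\mu^0$, and these measures are pairwise distinct. Let $\beta_N$ be an arbitrary sequence of bare couplings, and put $\beta_N'=\beta_N-\gamma-b\log N$.
\begin{enumerate}
\item If $\beta_N'\to\beta\in\R$, then the law of each $\pi_L$ converges to its law under $\mu^\beta$.
\item If $\beta'_N\to+\infty$, then $\|F\|\to0$ in probability.
\item If $\beta'_N\to-\infty$, then $\|F\|\to\infty$ in probability.
\end{enumerate}
\end{corl}
\begin{proof}
The lattice measure is obtained from the one with $\beta'_N=0$ by the weight $e^{-\beta_N'\|F\|^2}$. For $\beta_N'=0$, the pair $(\pi_LU,\|F\|^2)$ converges in law modulo gauge, by \eqref{eq:telescope}. By Theorem \ref{thm:main}(2), every exponential moment of $\|F\|^2$ is bounded uniformly in $N$. This gives the formula for $\mu^\beta$ and (1). By Theorem \ref{thm:main}(3), the limiting law of $\|F\|^2$ has support $[0,\infty)$. This gives the remaining claims.
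\end{proof}

\section{Conclusions}
Admissible higher-derivative Yang--Mills theories of high order exist on the 4-torus as probability measures on gauge orbits. Their coupling runs exactly as the one-loop computation predicts. For the stabilized spectral action, this establishes the non-perturbative renormalization by a shift of $f_0$ that was expected in \cite{Sui12}.

The result has three limitations. The constant $n_0$ is effective but very large, and the orders $8\leq n<n_0$ remain open. Our estimates are not uniform in the size of the torus. Finally, we make no claim about reflection positivity, which is not expected for higher-derivative actions, or about the limit $\Lambda\to\infty$.

\appendix
\section{Trace expansion for local difference operators}

We work on a torus of side $m$, with a unit coarse lattice and a fine lattice of spacing $\ep=1/K$. Here $1\leq K\leq\infty$, and $K=\infty$ is the continuum. For $\sigma\in\{k,s\}$ put
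$$
\cH^j=H^{\sigma+j}\oplus\ell^2,\qquad\cK^j=H^{-\sigma+j}\oplus\ell^2,
$$
where the summand $\ell^2$ may be absent. On the trivial bundle we identify a lattice function with the trigonometric polynomial that has frequencies in the Brillouin zone. We write $\Pi$ for the projection onto these frequencies, extended by the identity on $\ell^2$.

A family $X=X_K(B,t)$ is called {\it local} if it has the following properties.
\begin{enumerate}
\item[(L1)] It is covariant under gauge transformations, integer translations and $\cW$. It has bounded range. Its matrix elements depend only on $B$ within a bounded distance, and not on $m$.
\item[(L2)] Let $B=e^{\ep a}$, with $\|a\|_{C^r}+|t|$ small. Then $X:\cH^j\to\cK^j$ is bounded in the flat norms for $0\leq j\leq10$, and so are its first three derivatives in $(a,t)$. The bounds are uniform in $K$ and $m$.
\item[(L3)] If moreover $t=0$ and $a$ is smooth, then $X_K\Pi-\Pi X_\infty:\cH^1\to\cK^0$ has norm at most $Cm^4/K$. The constant depends on bounds for finitely many derivatives of $a$.
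\end{enumerate}
The family is {\it smoothing} if the same holds with the indices of $\cH$ lowered by 6.

The operators of Sections \ref{sect:gf} and \ref{sect:1loop} are local. They are finite sums of products of $\nabla_\mu$, $\tau_\mu$, multiplication operators, $C_0$, $C_1$, $J$ and their adjoints. Property (L2) follows from the formulas for $B_a$, because $C_0,C_1$ are bounded on $H^3$ and $J$ maps $\ell^2$ into $H^{k+20}$. For the same reason, the entries that contain $C_0$, $C_1$ or $J$ are smoothing, as are the entries of order at most 2.

Property (L3) can be checked one factor at a time, with the loss of one derivative. For differences and shifts it follows from their symbols. For $C_0$, $C_1$ and $J$ it is the error of sampling or of a Riemann sum. Multiplication by $e^{i\mathbf q\cdot y}$ commutes with $\Pi$ except within distance $|\mathbf q|$ of the boundary of the zone, and one sums over the Fourier series of the multiplier.

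\begin{lma}\label{lma:A1}
Let $X$ be local, and suppose that $X(1,0):\cH^j\to\cK^j$ has a uniformly bounded inverse for $0\leq j\leq10$. Then there is $\eta>0$ such that the same holds for $X(B,t)$ whenever $|t|\leq\eta$, $1/m\leq\eta$ and $|\nabla^iF|\leq\eta$ for $i\leq r$. Moreover,
\begin{equation}\label{eq:decay}
\|\chi_xX^{-1}\chi_y\|_{\cK^j\to\cH^j}\leq Ce^{-c|x-y|}.
\end{equation}
Similarly, a symmetric local operator that is uniformly coercive on $\cH^0$ at $(1,0)$ remains so for such $(B,t)$.
\end{lma}
\begin{proof}
Let $\psi$ be a scalar function whose derivatives of orders $1,\dots,r$ are $O(\vartheta)$, with $\vartheta\leq1$. On each bounded region $\psi$ is a constant plus a multiplier of norm $O(\vartheta)$. Since $X$ has bounded range, $[X,\psi]$ and $e^\psi Xe^{-\psi}-X$ have norm $O(\vartheta)$.

Take a partition $\sum\psi_i^2=1$ at a large scale $R$. Near the support of $\psi_i$, put $B$ in an axial gauge and cut off its potential. By \eqref{eq:axial}, the resulting field $B_i$ has a potential of $C^r$-norm at most $CR^C\eta$. So $X_i=X(B_i,t)$ is invertible by (L2) if $\eta$ is small. Then
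$$
X\sum_i\psi_iX_i^{-1}\psi_i=1+\sum_i[X_i,\psi_i]X_i^{-1}\psi_i=1+O(1/R),
$$
and likewise on the other side. Choose first $R$ and then $\eta$.

Coercivity follows in the same way from
$$
\langle f,Xf\rangle=\sum_i\langle\psi_if,X_i\psi_if\rangle+O(1/R)\|f\|_{\cH^0}^2.
$$
Finally, $e^\psi Xe^{-\psi}$ is invertible for small $\vartheta$. This gives \eqref{eq:decay}, as in \cite{CT73}.
\end{proof}

In particular, \eqref{eq:decay} shows that $X^{-1}$ is bounded for the uniformly local norms.

\begin{lma}\label{lma:A2}
Let $X$ be as in Lemma \ref{lma:A1}, let $W$ be smoothing, and let $t=1/m$. There are constants $c_K=c_\infty+O(K^{-1/15})$ such that
$$
\tr(X^{-1}W)(B)-\tr(X^{-1}W)(1)=c_K\|F\|^2+O(m^{-1/2})
$$
whenever $|\nabla^jF|\leq m^{-19(j+2)/20}$ for $j\leq r$. The error terms depend only on the bounds assumed for $X$ and $W$. For $K=1$ the expansion holds for every local $W$.
\end{lma}
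\begin{proof}
{\it Localization.} Put $\Psi_x(B)=\tr\chi_xX^{-1}W$. In four dimensions, multiplication by $\chi_x$ has uniformly bounded trace norm from $\cH^0$ to $\cH^{-6}$. So $\Psi_x$ is bounded, and so are its first three derivatives in the situation of (L2). For $K=1$ all Sobolev norms are equivalent, and no smoothing is needed.

Let $R=(\log m)^2$. Suppose that $B$ and $B'$ agree on the ball of radius $R$ around $x$, and that \eqref{eq:decay} holds for both. They may live on different tori. Let $\psi$ be a cutoff that equals 1 up to radius $R/3$ and vanishes beyond $2R/3$. Then
$$
\chi_xX^{-1}-\chi_xX'^{-1}\psi=\chi_xX'^{-1}[X',\psi]X^{-1},
$$
and this has norm $O(e^{-cR})$ by \eqref{eq:decay}. Since $W=W'$ near $x$, we get
\begin{equation}\label{eq:local}
|\Psi_x(B)-\Psi_x(B')|\leq Ce^{-cR}.
\end{equation}

{\it Taylor expansion.} For $f\in\Lambda^2\R^4\otimes\g$, let $a^f$ be the potential $a^f_\nu(y)=\sum_{0<\mu<\nu}y_\mu f_{\mu\nu}$, cut off smoothly between the radii $R$ and $2R$. The derivative of $\Psi_0(e^{\ep a})$ at $a=0$ is invariant under constant gauge transformations. It vanishes because $\g$ is simple. Let $\kappa_{m,K,t}(f)$ be the second-order Taylor term, evaluated at $a^f$. It is a $G$-invariant quadratic form in $f$.

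Let $f(x)$ be the projection onto $\g$ of $(F_{\mu\nu}(x))_{0<\mu<\nu}$. By \eqref{eq:axial}, the cut-off axial potential of $B$ at $x$ equals $a^{f(x)}+O(R^Cm^{-57/20})$ in $C^r$, while $a^{f(x)}=O(Rm^{-38/20})$. Taylor's formula and \eqref{eq:local} give
\begin{equation}\label{eq:taylor}
\Psi_x(B)-\Psi_x(1)=\kappa_{m,K,t}(f(x))+O(R^Cm^{-19/4}).
\end{equation}

{\it Dependence on the parameters.} By (L2), $\kappa_{m,K,t}-\kappa_{m,K,0}=O(R^2t)$. Now take $t=0$ and $|f|=1/m$. Then
$$
\Psi_0(e^{\ep a^f})-\Psi_0(1)=\kappa_{m,K,0}(f)+O(R^3m^{-3}).
$$
Comparing the tori of sides $m$ and $2m$ by \eqref{eq:local} gives $\kappa_{2m,K,0}-\kappa_{m,K,0}=O(R^3/m)$. So there is a limit $\kappa_K$, and $\kappa_{m,K,t}=\kappa_K+O(m^{-3/4})$ for $0\leq t\leq1/m$.

To compare $K$ with $\infty$ on the same test fields, use
$$
X_K^{-1}W_K\Pi-\Pi X_\infty^{-1}W_\infty=X_K^{-1}(W_K\Pi-\Pi W_\infty)+X_K^{-1}(\Pi X_\infty-X_K\Pi)X_\infty^{-1}W_\infty.
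$$
By (L3), this has norm $O(m^4/K)$ from $\cH^{-5}$ to $\cH^0$. Multiplication by $\chi_0$ and removal of $\Pi$ cause errors of the same size, since $X_\infty^{-1}W_\infty$ maps $\cH^{-5}$ to $\cH^1$. The inclusion $\cH^0\to\cH^{-5}$ has trace norm $O(m^4)$. So the two values of $\Psi_0$ differ by $O(m^8/K)$, and
$$
\kappa_K-\kappa_\infty=O(m^{10}/K+m^{-3/4}).
$$
Choosing $m$ comparable to $K^{1/11}$ gives $O(K^{-1/15})$.

{\it Symmetry.} Sum \eqref{eq:taylor} over the $m^4$ coarse sites. Since $\sum_x|f(x)|^2\leq Cm^{1/5}$, the difference of the traces is $\sum_x\kappa_K(f(x))+O(m^{-1/2})$. The trace is unchanged when $B$ is moved by an element of $\cW$, and $f$ then transforms as a 2-form up to $O(m^{-57/20})$. We may therefore replace $\kappa_K$ by its average over $\cW$.

The representations of $\cW$ on $\Lambda^2\R^4$ and of $G$ on $\g$ are absolutely irreducible. So this average is a multiple of $\sum_{\mu,\nu=1}^4|f_{\mu\nu}|^2$. The sum of the latter over $x$ is $\|F\|^2+O(m^{-3/4})$, which completes the proof.
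\end{proof}

\end{document}
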